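\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\uG}{\underline G}
\newcommand{\hgt}{\mathsf h}
\newcommand{\bsl}{\backslash}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
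\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Subconvex bounds for arbitrary $K$-types]
{A short proof of subconvex bounds for Hecke--Maass forms of arbitrary $K$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma\bsl G$ be a compact congruence quotient of a semisimple Lie group, and $K\subset G$ a maximal compact subgroup. We give short proofs of the two main theorems of Ramacher and Wakatsuki on sup-norms of Hecke--Maass forms of arbitrary $K$-type. Fourier integral operators are avoided by viewing such a form locally as a quasimode on $G/K$, and by an ordinary differential equation when $K$ is a torus. Marshall's theory of weakly small subgroups is replaced by two lemmas on a single finite-dimensional representation. The argument needs no convexity hypothesis and also covers odd unitary groups.
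\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\phi$ be an $L^2$-normalized eigenfunction, with eigenvalue $\lambda$, of a positive elliptic operator $P$ of order $m$ on a closed manifold $M$. H\"ormander's \emph{convex bound} \cite{Ho} reads $\|\phi\|_\infty\ll(1+\lambda)^{(\dim M-1)/2m}$. Suppose that $M=\Gamma\bsl G$ with $G$ semisimple, that $P$ is left-invariant and commutes with a maximal compact subgroup $K$, and that $\phi$ has $K$-type $\sigma$. By work of Ramacher \cite{Ra}, one may then replace $\dim M$ by $d:=\dim G/K$, at the cost of the factor
\[
C_\sigma:=\Big(d_\sigma\sup_{u\le\lfloor\dim K/2+1\rfloor}\|D^u\sigma\|_\infty\Big)^{1/2}.
\]
Here $\sigma$ is identified with its character, $d_\sigma=\sigma(1)$, and $D^u$ runs through the monomials of degree $u$ in a basis of the Lie algebra of $K$.

If $\Gamma$ is a congruence lattice and $\phi$ is also an eigenfunction of Hecke operators, one asks for a \emph{subconvex bound}, that is, for a smaller exponent. For $K$-invariant forms, Iwaniec and Sarnak \cite{IS} obtained $5/24+\eps$ in place of $1/4$ on arithmetic surfaces. Power savings in higher rank are due, among others, to Blomer--Pohl \cite{BP} and Blomer--Maga \cite{BM}. Marshall \cite{Ma} treated all groups which at some real place satisfy his condition (WS): to be quasi-split, and not isogenous to a product of odd special unitary groups.

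Ramacher and Wakatsuki \cite{RW} passed to arbitrary $K$-types. Their first main result \cite[Theorem 5.5]{RW} concerns the Laplacian on the quotient of $\SL(2,\R)$ by the norm one group of an Eichler order in a division algebra. It states that
\begin{equation}\label{eq:first}
\|\phi\|_\infty\ll_\eps(1+\lambda)^{\frac5{24}+\eps}
\end{equation}
uniformly in the $K$-type, for any Nebentypus. Their second main result \cite[Theorem 7.4]{RW} assumes (WS) and strict convexity of the cospheres of $P$. It gives a $\delta>0$ with
\begin{equation}\label{eq:second}
\|\phi\|_\infty\ll C_\sigma\,(1+\lambda)^{\frac{d-1}{2m}-\delta},
\end{equation}
where $C_\sigma$ can be omitted if $K$ is a torus. In \eqref{eq:second}, $\phi$ need not be an eigenfunction of any differential operator besides $P$. Sharper bounds have since been found for special vectors on special groups: see \cite{KS} for holomorphic newforms, and \cite{BHMM1,BHMM2} for minimal $K$-types on $\SL(2,\C)$ and $\mathrm{GL}(n,\R)$.

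The purpose of this paper is to prove \eqref{eq:first} and \eqref{eq:second} by simpler means. This is done in Theorems \ref{thm:SL2} and \ref{thm:general}. The latter is a little stronger than \eqref{eq:second}, since convexity is not assumed and odd unitary groups are allowed. The companion results of \cite{RW} on $\mathrm{SO}(3)$ and on non-equivariant bounds are not discussed here.

Let us compare the methods. The analysis in \cite{RW} rests on a Fourier integral parametrix and on equivariant stationary phase expansions near caustics. We instead restrict $\phi$ to the solvable group $AN\simeq G/K$. There it is a quasimode of a scalar invariant operator, so that the ordinary Fourier transform of $G/K$ applies. If $K$ is a torus, uniformity in $\sigma$ comes from an energy estimate for a differential equation in one variable.

The arithmetic behind \eqref{eq:second} is imported in \cite{RW} from \cite{Ma}. There one encloses the Hecke returns in an algebraic subgroup, controls its complexity and ramification, counts its points in Hecke double cosets, proves that $K$ is weakly small, and builds an amplifier adapted to that property. We only use that the returns fix a nonzero vector in the representation of highest weight $4\rho$, which follows from Cramer's rule. The $p$-adic norms of the translates of this vector define a height function. It bounds the number of returns, and it yields an explicit non-radial amplifier whose off-diagonal terms vanish. For \eqref{eq:first} we count lattice points on average over the norm. This makes the counting lemma of \cite{IS}, the Jacquet--Langlands correspondence and Rankin--Selberg theory unnecessary.

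Several ideas are borrowed. Amplification in this setting goes back to \cite{IS}. That close returns of small height satisfy exact algebraic relations is used in \cite{SV,BM,Ma}. Lemma \ref{lem:spherical} and its proof are due to \cite{BP}, see also \cite{MT}. Truncated matrix coefficients serve as test functions in the depth aspect, as in \cite{HS}, and averaged counting with a separate treatment of square norms is taken from \cite{HT}. Contraction inequalities for negative powers of norms originate in \cite{EMM}. Lemma \ref{lem:moment} is a $p$-adic counterpart of the computation of log canonical thresholds on flag varieties, one fibration at a time \cite{Hw,Sm}. The second part of Lemma \ref{lem:height} is modelled on the local structure theorem \cite{BLV}. A different amplifier for large subgroups, designed for lifts on hyperbolic $4$-manifolds, appears in \cite{dFS}.

Section \ref{sec:setting} fixes the notation. Sections \ref{sec:convex} and \ref{sec:toric} contain the analytic estimates, for general $K$ and for tori. The bounds \eqref{eq:first} and \eqref{eq:second} are proved in Sections \ref{sec:SL2} and \ref{sec:general}, which are independent of each other.

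\section{Invariant operators and $K$-types on semisimple Lie groups}\label{sec:setting}

Let $G$ be the group of real points of a connected semisimple algebraic group. We assume that $G$ is noncompact, and fix a cocompact lattice $\Gamma$, a maximal compact subgroup $K$, and the Cartan decomposition $\fg=\fk\oplus\fp$. Reversing the sign of the Killing form on $\fk$ gives an inner product on $\fg$. It induces distances on $X:=G/K$ and on $\Gamma\bsl X$. Note that $d=\dim X\ge2$. We write $R$ for the right regular representation and let $\mathfrak U(\fg_\C)$ act by left-invariant differential operators. Haar measures on compact groups have mass one.

Throughout, $P$ is an elliptic left-invariant differential operator of order $m\ge1$ which commutes with $R(K)$ and is symmetric and non-negative on $\Gamma\bsl G$. Let $L^2_\sigma(\Gamma\bsl G)$ be the isotypic component of $\sigma\in\widehat K$. Let $\mu_\sigma$ be the eigenvalue on it of $-\sum Y_i^2$, where $\{Y_i\}$ is an orthonormal basis of $\fk$. We always assume
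\[
\phi\in L^2_\sigma(\Gamma\bsl G),\qquad\|\phi\|_2=1,\qquad P\phi=\lambda\phi,
\]
and put
\[
\mu:=(1+\lambda)^{1/m},\qquad\tau:=(1+\mu_\sigma)^{1/2}.
\]
Implied constants may depend on the group, the lattice and $P$, but never on $\phi$ or $\sigma$. For fixed $D\in\mathfrak U(\fg_\C)$ of order $j$, elliptic regularity gives
\begin{equation}\label{eq:elliptic}
\|D\phi\|_2\ll\mu^j,\qquad\|DY_i\phi\|_2\ll\tau\mu^j,
\end{equation}
since $Y_i\phi$ lies in the same eigenspace as $\phi$ and has norm at most $\tau$.

The exponential sum $t\mapsto\sigma(\exp tY_i)$ has frequencies of size at most $\mu_\sigma^{1/2}$. Hence Bernstein's inequality gives $d_\sigma\mu_\sigma=-\sum(Y_i^2\sigma)(1)\le\mu_\sigma^{1/2}\sum\|Y_i\sigma\|_\infty$. As $\|\sigma\|_\infty=d_\sigma$, we obtain
\begin{equation}\label{eq:Csigma}
d_\sigma^2\,\tau\ll d_\sigma\sup_{u\le1}\|D^u\sigma\|_\infty\le C_\sigma^2.
\end{equation}

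\section{Spherical functions and convex bounds at several points}\label{sec:convex}

Fix an Iwasawa decomposition $G=KAN$ with projection $\mathsf A:G\to\fa$, and identify $\fa$ with its dual. The spherical function with parameter $\nu\in\fa$ is
\[
\varphi_\nu(g)=\int_Ke^{\langle i\nu-\rho,\mathsf A(gk)\rangle}\,dk.
\]
We recall the Fourier transform on $X$ from \cite[Chapter III, \S1]{He}. For $u\in C_c^\infty(X)$,
\begin{equation}\label{eq:fourier}
u(z)=\int_\fa\int_K\hat u(\nu,k)\,e_{\nu,k}(z)\,dk\,d\beta(\nu),\qquad
\|u\|_2^2=\int_\fa\int_K|\hat u(\nu,k)|^2\,dk\,d\beta(\nu),
\end{equation}
where the Plancherel measure satisfies $d\beta(\nu)\ll(1+|\nu|)^{d-\dim\fa}d\nu$. The plane waves $e_{\nu,k}$ have the same eigenvalues as $\varphi_\nu$ under invariant differential operators, and
\begin{equation}\label{eq:addition}
\int_Ke_{\nu,k}(gK)\,\overline{e_{\nu,k}(g'K)}\,dk=\varphi_\nu(g'^{-1}g).
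\end{equation}
Write $\nu_*$ for the least norm of the components of $\nu$ along the irreducible factors of $X$. The next lemma is a special case of \cite[Theorem 2]{BP}. We include the proof for completeness.

\begin{lem}\label{lem:spherical}
There is $0<r_1\le1$ such that $\varphi_\nu(g)\ll(1+\nu_*r)^{-1/2}$ for $r=\dist(K,gK)\le r_1$.
\end{lem}

\begin{proof}
Spherical functions are bounded by $1$ and factor over products, so we may take $X$ irreducible. Write $\nu=t\theta$ and $gK=\exp(rZ)K$ with unit vectors $\theta\in\fa$ and $Z\in\fp$. The phase of the integral is $tr\Psi_r(k)$, where $\Psi_r$ extends smoothly to $r=0$ with $\Psi_0(k)=\langle\theta,\Ad(k^{-1})Z\rangle$. Van der Corput's lemma \cite[Chapter VIII, \S2.2]{St} gives the bound $(tr)^{-1/2}$ locally wherever a first or second derivative of $\Psi_r$ is bounded away from zero. By compactness it is therefore enough to find, for any unit vectors $\theta,Z\in\fp$, some $Y\in\fk$ for which $\langle\theta,[Y,Z]\rangle$ or $\langle\theta,[Y,[Y,Z]]\rangle$ is nonzero.

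If the first expression vanishes for all $Y$, then $[\theta,Z]=0$, and we may assume $\theta,Z\in\fa$. The roots $\alpha$ with $\alpha(\theta)\ne0$ span a nonzero subspace stable under the Weyl group, hence all of $\fa$. So one of them has $\alpha(Z)\ne0$. If $Y$ is the $\fk$-component of a corresponding root vector, the second expression equals $-\alpha(\theta)\alpha(Z)|Y|^2\ne0$.
\end{proof}

\begin{proposition}\label{prop:general}
For finitely many points $x_i\in\Gamma\bsl G$ and coefficients $c_i\in\C$,
\[
\Big|\sum_ic_i\phi(x_i)\Big|^2\ll d_\sigma^2\,\tau\,\mu^{d-1}\sum_{i,j}|c_ic_j|\,\big(1+\mu\dist(x_iK,x_jK)\big)^{-1/2}.
\]
\end{proposition}

\begin{proof}
Identify $X$ with $S:=AN$, so that $G=SK$ and $dg=ds\,dk$. After splitting the sum into boundedly many parts, we may assume that $x_i=\Gamma s_ik_i$ with all $s_i$ in a fixed ball of diameter $r_1$. Let $f\in C_c^\infty(S)$ be equal to $1$ on this ball, and put $u_k(s):=f(s)\phi(sk)$ for $k\in K$.

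By the Poincar\'e--Birkhoff--Witt theorem, $P=P_S+\sum Q_iY_i$, where $P_S$ involves only derivatives along $S$ and the $Q_i$ have order less than $m$. Testing on right $K$-invariant functions shows that $P_S$ is the $G$-invariant operator induced by $P$ on $X$. Since $R(k)\phi$ is an eigenfunction of $P$, we have on $S$
\begin{equation}\label{eq:quasimode}
(P_S-\lambda)u_k=[P_S,f]\,R(k)\phi-f\sum Q_iY_i\,R(k)\phi.
\end{equation}
Let $\Delta_X\ge0$ be the Laplacian of $X$. Put $J:=(1+\mu^{-2}\Delta_X)^d$ and
\[
\|u\|_*^2:=\|Ju\|_2^2+(\tau\mu^{m-1})^{-2}\,\|J(P_S-\lambda)u\|_2^2.
\]
The commutator in \eqref{eq:quasimode} has order less than $m$. Moreover $DR(k)=R(k)\Ad(k^{-1})D$, and $\Ad(K)$ is bounded and preserves $\fk$. Thus \eqref{eq:elliptic} and Leibniz' rule yield
\begin{equation}\label{eq:starnorm}
\int_K\|u_k\|_*^2\,dk\ll1.
\end{equation}

Let $\gamma(\nu)$ be the eigenvalue of $P_S$ on $\varphi_\nu$. Then $\|u\|_*^2=\iint|\hat u|^2\,W\,dk\,d\beta$, where
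\[
W(\nu):=\Big(1+\frac{|\gamma(\nu)-\lambda|^2}{\tau^2\mu^{2m-2}}\Big)\Big(1+\frac{|\nu|^2+|\rho|^2}{\mu^2}\Big)^{2d}.
\]
From \eqref{eq:fourier}, \eqref{eq:addition} and Cauchy--Schwarz we get, for any $b_i\in\C$,
\begin{equation}\label{eq:reproducing}
\Big|\sum_ib_iu(s_i)\Big|^2\le\|u\|_*^2\sum_{i,j}|b_ib_j|\,\kappa(s_j^{-1}s_i),\qquad
\kappa(g):=\int_\fa\frac{|\varphi_\nu(g)|}{W(\nu)}\,d\beta(\nu).
\end{equation}
To estimate $\kappa$, write $\nu=t\theta$ with $|\theta|=1$. The polynomial $\gamma$ has degree $m$, and its leading part $\gamma_m$ is the restriction of the principal symbol of $P$, which is positive. With $t_\theta:=\mu\,\gamma_m(\theta)^{-1/m}\asymp\mu$, it follows that $|\gamma(t\theta)-\lambda|\ge(c|t-t_\theta|-C)(t+\mu)^{m-1}$ for some $c,C>0$. Consequently
\[
W(t\theta)\gg(1+|t-t_\theta|/\tau)^2\,(1+t/\mu)^{4d}.
\]
For $r\le1$ the function $(1+t)^{d-1}(1+tr)^{-1/2}$ increases with $t$. Distinguishing $t\le\mu$ from $t>\mu$, we find
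\[
(1+t)^{d-1}(1+t\theta_*r)^{-1/2}(1+t/\mu)^{-4d}\ll\theta_*^{-1/2}\mu^{d-1}(1+\mu r)^{-1/2}.
\]
Since $\theta_*^{-1/2}$ is integrable over the unit sphere, Lemma \ref{lem:spherical} now gives
\begin{equation}\label{eq:kappa}
\kappa(g)\ll\tau\mu^{d-1}(1+\mu r)^{-1/2},\qquad r=\dist(K,gK)\le r_1.
\end{equation}

Finally, because $\phi$ has type $\sigma$,
\[
\sum_ic_i\phi(x_i)=\int_K\sum_ib_i(k)\,u_k(s_i)\,dk,\qquad b_i(k):=c_i\,d_\sigma\,\overline{\sigma(k_i^{-1}k)},
\]
and $\int_K|b_ib_j|\,dk\le d_\sigma^2|c_ic_j|$. Apply \eqref{eq:reproducing} for each $k$, then Cauchy--Schwarz in $k$, and insert \eqref{eq:starnorm} and \eqref{eq:kappa}. Passing from $X$ to $\Gamma\bsl X$ does not increase distances, so the assertion follows.
\end{proof}

\section{Uniform kernel estimates in the toric case}\label{sec:toric}

If $K$ is a torus, the factor $\tau$ has to be removed. We begin with $G=\SL(2,\R)$ and $K=\mathrm{SO}(2)$, whose characters we denote by $\sigma_l$, $l\in\Z$. Let $r(g)$ be the hyperbolic distance from $i$ to $g\cdot i$, and put
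\[
L:=-Z_1^2-Z_2^2,\qquad Z_1:=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Z_2:=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
A smooth vector $\psi\neq0$ in a unitary representation $\pi$ has \emph{type} $(l,E)$ if it has $K$-type $\sigma_l$ and $L\psi=E\psi$. Necessarily $E\ge0$. If $\psi'$ has $K$-type $\sigma_l$ as well, the expression for $L$ in polar coordinates shows that $r\mapsto\langle\pi(\exp rZ_1)\psi,\psi'\rangle$ solves
\[
\omega''+\coth r\,\omega'+Q_E\,\omega=0,\qquad Q_E(r):=E-\tfrac{l^2}4\tanh^2\tfrac r2.
\]
Its smooth solutions are the multiples of the real function $\omega_E$ determined by
\begin{equation}\label{eq:volterra}
\omega_E(r)=1-\int_0^r\frac1{\sinh s}\int_0^sQ_E(t)\,\omega_E(t)\sinh t\,dt\,ds.
\end{equation}
Setting $\omega_E(k\exp(rZ_1)k'):=\sigma_l(kk')\omega_E(r)$, we therefore have
\begin{equation}\label{eq:coefficient}
\langle\pi(g)\psi,\psi'\rangle=\omega_E(g)\,\langle\psi,\psi'\rangle.
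\end{equation}

\begin{lem}\label{lem:kernel}
There is an absolute constant $\eta>0$ with the following property. Let $\mu\ge1$, $|l|\le\mu$ and $E_0\le\mu^2$, and suppose that some unitary representation $\pi_0$ contains a unit vector $\psi_0$ of type $(l,E_0)$. Then there is a continuous function $h$, supported in $r(g)\le1$, such that for every unitary representation $\pi$
\begin{enumerate}
\item $\pi(h)\ge0$;
\item $\pi(h)$ acts on vectors of type $(l,E)$ by a scalar, which is at least $1$ if $|E-E_0|\le\eta\mu$;
\item $h(g)\ll\mu\,(1+\mu\,r(g)^2)^{-1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\nu:=\max(E_0,\mu)^{1/2}$ and $r_0:=\nu/\mu$, so that $1/\nu\le r_0\le1$. Let $\eta\le1/3$, $E\ge0$ and $|E-E_0|\le\eta\mu$. We claim that $y_E:=(\sinh r)^{1/2}\omega_E$ satisfies
\begin{equation}\label{eq:ode}
y_E\ll\nu^{-1/2},\qquad y_E-y_{E_0}\ll\eta\,\nu^{-1/2}\qquad\text{on }[0,r_0],\qquad\int_0^{r_0/2}y_{E_0}^2\,dr\gg\frac{r_0}\nu=\frac1\mu.
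\end{equation}
On $[0,r_0]$ one has $|Q_E-E|\le\nu^2/16$, hence $|Q_E|\le4\nu^2/3$. The integral operator in \eqref{eq:volterra} thus has norm at most $1/3$ on $C[0,1/\nu]$. On $[0,1/\nu]$ this gives
\begin{equation}\label{eq:initial}
|\omega_E-1|\le\tfrac12,\qquad\omega_E'\ll\nu,\qquad\omega_E-\omega_{E_0}\ll\eta,\qquad\omega_E'-\omega_{E_0}'\ll\eta\nu,
\end{equation}
which proves \eqref{eq:ode} if $r_0=1/\nu$.

Otherwise $E_0=\nu^2$. On $[1/\nu,r_0]$ the function $y_E$ solves
\[
y''+qy=0,\qquad q:=Q_E-\frac14+\frac1{4\sinh^2r},
\]
where $q$ is decreasing and $q\asymp\nu^2$. For any real solution, $qy^2+y'^2$ decreases and $y^2+y'^2/q$ increases. Hence the energy $\nu^2y^2+y'^2$ varies only by a bounded factor. For $y_E$ it is $\asymp\nu$ by \eqref{eq:initial}, which gives the first bound. The Green function is $O(1/\nu)$ for the same reason. So variation of constants and \eqref{eq:initial} give $y_E-y_{E_0}\ll(\eta+\eta\mu\,r_0/\nu)\,\nu^{-1/2}$, the second bound. On a subinterval $I$ of length $1/(4\nu)$, Sobolev's inequality bounds the energy by $O(\nu^3\int_Iy^2+\nu^{-1}\int_Iy''^2)=O(\nu^3\int_Iy^2)$. Thus $\int_Iy_{E_0}^2\gg\nu^{-2}$. By \eqref{eq:initial} the same holds for $I\subset[0,1/\nu]$, and summation gives the third bound.

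Now let $f$ be the $L^2$-normalized indicator function of $\{r(g)\le r_0/2\}$. Then $f*f$ is bi-$K$-invariant, takes values in $[0,1]$, vanishes for $r>r_0$, and is $\gg1$ for $r\le r_0/2$. Define
\[
h:=C\mu\,(f*f)\,\overline{\omega_{E_0}}.
\]
Property (1) holds because $\langle\pi(h)v,v\rangle=C\mu\,\|(\pi\otimes\overline{\pi_0})(f)(v\otimes\overline{\psi_0})\|^2$. By \eqref{eq:coefficient}, $\pi(h)$ acts on vectors of type $(l,E)$ by $\int_Gh\,\omega_E$, which is a fixed positive multiple of $C\mu\int_0^{r_0}(f*f)\,y_{E_0}y_E\,dr$. In view of \eqref{eq:ode}, (2) follows for small $\eta$ and large $C$. Lastly, on $[0,r_0]$ we have $\omega_{E_0}\ll(1+\nu r)^{-1/2}$ and $\nu r\ge\mu r^2$, whence (3).
\end{proof}

\begin{rem}
The toric estimates of \cite[Proposition 3.3]{RW} decay like $(1+\mu r)^{-1/2}$, but are stated for $|l|\ll\mu/\log\mu$. The lemma covers all weights. Its slower decay reflects the case of a lowest weight vector, where $\omega_E(r)=\cosh(r/2)^{-|l|}$ stays of size one up to $r\asymp|l|^{-1/2}$.
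\end{rem}

We return to the setting of Section \ref{sec:setting}. For a large constant $C_0$ depending on $G$, put $w(r):=(1+\mu r^2)^{-1/2}$ if $r\le C_0$, and $w(r):=0$ otherwise.

\begin{proposition}\label{prop:toric}
Suppose that $K$ is a torus. For finitely many $x_i\in G$ and $c_i\in\C$,
\[
\Big|\sum_ic_i\phi(x_i)\Big|^2\ll\mu^{d-1}\sum_{i,j}|c_ic_j|\sum_{\gamma\in\Gamma}w\big(\dist(x_iK,\gamma x_jK)\big).
\]
\end{proposition}

\begin{proof}
The group $G$ is connected and linear, with Lie algebra $\mathfrak{sl}(2,\R)^n$, and $d=2n$. Passing to a finite cover, we may assume that $G=\SL(2,\R)^n$. Let $(l_1,\dots,l_n)$ be the weight of $\phi$. The operators $L_1,\dots,L_n$ of the factors generate, together with $\fk$, the commutative algebra $\mathfrak U(\fg_\C)^K$, which contains $P$. Hence $\phi$ is a finite orthogonal sum of joint eigenfunctions $\phi_E$, $E=(E_1,\dots,E_n)$, with the same weight and the same $P$-eigenvalue as $\phi$. By \eqref{eq:elliptic}, after enlarging $\mu$ by a constant factor, $|l_j|\le\mu$ and $E\in[0,\mu^2]^n$.

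The relation $P\phi_E=\lambda\phi_E$ is a polynomial equation for $E$. By ellipticity its real part has degree exactly $m/2$, so it is nontrivial. Wongkew's theorem \cite{Wo} says that, inside a ball of radius $M$ in $\R^n$, the $\varrho$-neighbourhood of an algebraic hypersurface of bounded degree has volume $O(\varrho M^{n-1})$ for $\varrho\le M$. Therefore the $E$ that occur lie in $O(\mu^{n-1})$ cubes of side $\eta\mu$.

In each of these cubes choose one such $E$, and form the tensor product of the $n$ functions that Lemma \ref{lem:kernel} attaches to it. The sum $h$ of these products satisfies $h(g)\ll\mu^{2n-1}w(\dist(K,gK))$. Further, $R(h)\ge0$, and every $\phi_E$ is an eigenvector of $R(h)$ with eigenvalue at least $1$. So $R(h)$ dominates the orthogonal projection onto $\phi$. In other words, the continuous kernel $\sum_\gamma h(x^{-1}\gamma y)-\phi(x)\overline{\phi(y)}$ is positive semidefinite, and the assertion follows.
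\end{proof}

\section{Subconvex bounds on quotients of $\SL(2,\R)$ by quaternionic lattices}\label{sec:SL2}

Let $\cR$ be an Eichler order in an indefinite quaternion division algebra over $\Q$, embedded in $M(2,\R)$. Let $\cR(n)$ be the set of its elements of reduced norm $n$, put $\Gamma:=\cR(1)$, and let $q$ be the product of the discriminant and the level. A Dirichlet character modulo the level induces a Nebentypus character $\chi$ on the elements whose norm is positive and prime to $q$. On the space $L^2_\chi(\Gamma\bsl G)$ of square-integrable functions with $f(\gamma x)=\chi(\gamma)f(x)$ one has the Hecke operators
\[
(T_n^\chi f)(x)=\sum_{\alpha\in\Gamma\bsl\cR(n)}\overline{\chi(\alpha)}\,f(n^{-1/2}\alpha x),\qquad(n,q)=1.
\]
We use the Hecke relations \cite[Section 5.3]{Mi} in two forms. First, the number of ways to write $\xi\in\cR(nn')$ as $\bar\alpha\beta$, with $\alpha\in\Gamma\bsl\cR(n)$ and $\beta\in\cR(n')$, is the sum of those divisors $e$ of $(n,n')$ for which $\xi\in e\cR$. Second, if $T_n^\chi\phi=n^{1/2}t(n)\phi$ for all $n$ prime to $q$, then $|t(p)^2-t(p^2)|=1$ for primes $p\nmid q$.

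For $z=xK$ with $x$ in a fixed compact set, let $\cK(n):=\sum_{\xi\in\cR(n)}w(\dist(z,\xi z))$.

\begin{lem}\label{lem:count}
For $M\ge1$,
\[
\sum_{n\le M^2}\cK(n)\ll M^2(1+M^2\mu^{-1/2}),\qquad\sum_{n\le M}\cK(n^2)\ll_\eps M^{1+\eps}(1+M^2\mu^{-1/2}).
\]
\end{lem}

\begin{proof}
We count the $\xi\in\cR$ with $0<\nr\xi\le M^2$ and $\dist(z,\xi z)\le r\ll1$. They satisfy $x^{-1}\xi x=(\nr\xi)^{1/2}(k+O(r))$ with $k\in K$. Hence $\xi_0:=2\xi-\tr\xi$, which belongs to a fixed lattice in $\fg\simeq\R^3$, lies within $O(Mr)$ of a segment of length $O(M)$. This leaves $O(M(1+M^2r^2))$ choices for $\xi_0$, and there are $O(M)$ choices for $\tr\xi$.

If $\nr\xi=n^2$ and $\xi_0\ne0$, then $(2n-\tr\xi)(2n+\tr\xi)=\nr\xi_0\ne0$, so $\xi_0$ determines $\xi$ up to $O(M^\eps)$ possibilities. Only $O(M)$ elements have $\xi_0=0$. It remains to sum these counts over $r=2^j\mu^{-1/2}\ll1$, $j\ge0$, with weights $2^{-j}$.
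\end{proof}

\begin{thm}\label{thm:SL2}
Let $\phi\in L^2_\chi(\Gamma\bsl G)$ be an $L^2$-normalized function of arbitrary $K$-type $\sigma_l$. Suppose that it is an eigenfunction of the Laplacian of $G$, with eigenvalue $\lambda$, and of all $T_n^\chi$ with $(n,q)=1$. Then, uniformly in $l$,
\[
\|\phi\|_\infty\ll_\eps(1+\lambda)^{\frac5{24}+\eps}.
\]
\end{thm}

\begin{proof}
For each $p\nmid q$, one of $|t(p)|$ and $|t(p^2)|$ is at least $1/2$. For large $N$ we thus find $j\in\{1,2\}$ and a set $\mathcal N$ of $\gg N/\log N$ numbers $n=p^j$ with $N<p\le2N$ and $|t(n)|\ge1/2$. Write
\[
\#\mathcal N\cdot\phi(x)=\sum_{n\in\mathcal N}\frac{(T_n^\chi\phi)(x)}{n^{1/2}\,t(n)}.
\]
Apply Proposition \ref{prop:toric}, for the lattice $\ker\chi$, to the right-hand side, and extend the sum over $\gamma$ to all of $\Gamma$. By the Hecke relations,
\[
(\#\mathcal N)^2|\phi(x)|^2\ll\mu\,\Xi_j,\qquad\Xi_j:=N^{-j}\sum_{n,n'\in\mathcal N}\ \sum_{e\mid(n,n')}e\,\cK(nn'/e^2).
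\]
Here
\begin{align*}
\Xi_1&\ll N^{-1}\sum_{n\le4N^2}\cK(n)+N\cK(1),\\
\Xi_2&\ll N^{-2}\sum_{n\le4N^2}\cK(n^2)+N^{-1}\sum_{n\le2N}\cK(n^2)+N\cK(1).
\end{align*}
By Lemma \ref{lem:count} both are $\ll N^\eps(N+N^4\mu^{-1/2})$. Therefore $|\phi(x)|^2\ll N^\eps(\mu N^{-1}+\mu^{1/2}N^2)$. The choice $N\asymp\mu^{1/6}$ gives $|\phi(x)|\ll\mu^{5/12+\eps}$, and $\mu=(1+\lambda)^{1/2}$.
\end{proof}

\section{Subconvex bounds on arithmetic quotients of semisimple groups}\label{sec:general}

\subsection{Hecke operators and heights}

Let $\uG\ne1$ be a connected semisimple group over a number field $F$. Put $H:=\mathrm{Res}_{F/\Q}\uG$ and $G:=H(\R)$. Let $K_0\subset H(\bA_{\rm fin})$ be an open compact subgroup with $H(\bA)=H(\Q)H(\R)K_0$, and $\Gamma:=H(\Q)\cap H(\R)K_0$. Then
\[
\cX:=H(\bA_{\rm fin})/K_0=H(\Q)/\Gamma,\qquad\Gamma\bsl G=H(\Q)\bsl(G\times\cX).
\]
We denote the base point of $\cX$ by $o$.

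From now on, roots are absolute roots of $\uG$. Let $n$ be the number of positive roots, $2\rho$ their sum, $2\rho^\vee$ the sum of the positive coroots, and $b:=\langle\rho,2\rho^\vee\rangle$. Let
\[
V\subset\Big(\textstyle\bigwedge^n\operatorname{Lie}\uG\Big)^{\otimes2}
\]
be the span of the lines $(\bigwedge^n\mathfrak u)^{\otimes2}$, where $\mathfrak u$ runs through the nilradicals of all Borel subalgebras over $\overline F$. This is the irreducible representation of highest weight $4\rho$. Being Galois stable, it is defined over $F$.

Fix a finite Galois extension $F'/\Q$ which contains $F$ and splits $\uG$. Over $F'$ choose opposite Borel subgroups $B^\pm$ with unipotent radicals $U^\pm$, a Chevalley system with root subgroups $x_\alpha(t)$ and Weyl elements $n_\alpha$, and a basis of $V$ consisting of weight vectors. Let $e$ be the highest basis vector and $\ell$ the corresponding coordinate.

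Let $\cP$ be the set of sufficiently large primes that split completely in $F'$. For each $p\in\cP$ fix an embedding $F'\to\Q_p$, and write $G_p$ for the group of points of $\uG$ at the resulting place of $F$. Let $\|\cdot\|$ be the maximum norm on $V(\Q_p)$. As $p$ is large, all our choices have good reduction, and:
\begin{itemize}
\item[(a)] $K_p:=\uG(\Z_p)$ is a direct factor of $K_0$, preserves $\|\cdot\|$, and acts irreducibly on $V$ modulo $p$;
\item[(b)] if $Z\in\operatorname{Lie}U^-(\Q_p)$ and $\|Ze\|\le1$, then $\exp Z\in K_p$.
\end{itemize}
Indeed, over $F'$ the $x_\alpha(1)$ generate the algebra $\operatorname{End}V$, and $Z\mapsto Ze$ is injective because $4\rho$ is regular. Both facts persist modulo large primes.

Put $a:=(2\rho^\vee)(p)\in G_p$. Then $ae=p^{4b}e$, and $p^{4b}a^{-1}$ is congruent modulo $p$ to the projection $\xi\mapsto\ell(\xi)e$. We call the points $gkaK_0$, $k\in K_p$, the \emph{$p$-neighbours} of $gK_0\in\cX$. The relation is symmetric, since the longest Weyl element conjugates $a$ to $a^{-1}$. Each point has $D_p=\#(K_paK_p/K_p)\asymp p^{2b}$ such neighbours, see \cite[Proposition 7.4]{Gr}. For functions on $\cX$ define
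\[
(T_pf)(y):=D_p^{-1/2}\sum_{z\text{ a $p$-neighbour of }y}f(z).
\]
This operator commutes with $H(\Q)$. It therefore induces a self-adjoint Hecke operator on $L^2(\Gamma\bsl G)$, which is a linear combination of the operators attached to double cosets $\Gamma\beta\Gamma$ with $\beta\in H(\Q)$. We let $\mathcal H$ be the module spanned by these operators for $p\in\cP$.

In the next two lemmas $s:=\frac14(1-1/\log p)$, and all constants are independent of $p$ and $\xi$.

\begin{lem}\label{lem:moment}
For $0\ne\xi\in V(\Q_p)$ one has $\int_{K_p}|\ell(k\xi)|^{-s}\,dk\ll\|\xi\|^{-s}$.
\end{lem}

\begin{proof}
Put $\Phi(k):=|\ell(k\xi)|^{-s}\in(0,\infty]$. This function is left-invariant under $B^-(\Z_p)$. If $\alpha$ is a simple root, then $\langle4\rho,\alpha^\vee\rangle=4$. So $\ell(n_\alpha x_{-\alpha}(t)k\xi)$ is a polynomial in $t$ of degree at most $4$, and its coefficient of $t^4$ is $\pm\ell(k\xi)$. For $\theta\in\overline\Q_p$, comparison with a nearest point of $\Z_p$ shows that
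\[
\int_{\Z_p}|t-\theta|^{-4s}\,dt\le\int_{\Z_p}|t|^{-4s}\,dt\le\sum_{j\ge0}\exp(-j)<2.
\]
Factoring the polynomial and using H\"older's inequality, we obtain
\[
\int_{\Z_p}\Phi(n_\alpha x_{-\alpha}(t)k)\,dt\le2\,\Phi(k).
\]
Iterate this along a reduced word for the longest Weyl element $w_0$. The resulting products of $n$ factors $n_\alpha x_{-\alpha}(t)$ parametrize $n_{w_0}U^-(\Z_p)$ with its Haar measure. Hence
\[
\int_\Omega\Phi(k'k)\,dk'\le2^n\,\Phi(k),\qquad\Omega:=B^-(\Z_p)\,n_{w_0}\,U^-(\Z_p).
\]
The set $\Omega$ is the preimage of the open Bruhat cell modulo $p$, so it has measure $1-O(1/p)\ge3/4$. Thus $1_\Omega*1_\Omega\ge1/2$ on $K_p$. Applying the last inequality twice gives $\int_{K_p}\Phi\le2\cdot4^n\,\Phi(k)$ for every $k\in K_p$. By (a) we can choose $k$ with $|\ell(k\xi)|=\|\xi\|$.
\end{proof}

To a vector $0\ne\xi\in V(F)$ we attach the \emph{heights}
\[
\hgt_p:\cX\to(0,\infty),\qquad\hgt_p(gK_0):=\|g_p^{-1}\xi\|/\|\xi\|,
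\]
where $g_p$ is the component of $g$ in $G_p$. They are invariant under the stabilizer of $\xi$ in $H(\Q)$.

\begin{lem}\label{lem:height}\leavevmode
\begin{enumerate}
\item One has $T_p(\hgt_p^{-s})\ll\hgt_p^{-s}$ pointwise on $\cX$.
\item For at least half of the $p$-neighbours $z$ of $o$, one has $\hgt_p>1$ at $z$ and at all $p$-neighbours of $z$ other than $o$.
\end{enumerate}
\end{lem}

\begin{proof}
For any vector $\xi'$ we have $\|a^{-1}k^{-1}\xi'\|\ge p^{4b}|\ell(k^{-1}\xi')|$. Hence (1) follows from Lemma \ref{lem:moment} and $D_p^{1/2}p^{-4bs}\ll1$.

For (2) we work in $G_p/K_p$ and scale $\xi$ to norm $1$. By Lemma \ref{lem:moment}, the set of $k$ with $|\ell(k^{-1}\xi)|\le1/p$ has measure $O(p^{-s})\le1/2$. We show that $z=kaK_p$ has the required property for all other $k$. Replacing $\xi$ by $k^{-1}\xi$, we may assume that $k=1$ and $|\ell(\xi)|=1$. Then $\hgt_p(z)=p^{4b}>1$.

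Let $y=ak'a^{-1}K_p$, $k'\in K_p$, be a neighbour of $z$ with $\hgt_p(y)\le1$. Then $\xi':=ak'^{-1}a^{-1}\xi$ is integral. Reducing the identity $k'p^{4b}a^{-1}\xi'=p^{4b}a^{-1}\xi$ modulo $p$, we see that $k'$ preserves the line through $e$ modulo $p$. Since $4\rho$ is regular, the Bruhat decomposition modulo $p$ gives $k'\in U^-(\Z_p)B^+(\Z_p)$. But $aB^+(\Z_p)a^{-1}\subset K_p$, so $y=u^{-1}K_p$ with $u\in U^-(\Q_p)$ and $u\xi$ integral.

Write $u=\exp(Z_j+Z_{j+1}+\cdots)$, where $Z_i$ involves the roots that are sums of $i$ negative simple roots. The component of $u\xi-\xi$ in the weights lying $j$ steps below $4\rho$ is $\ell(\xi)Z_je$. Hence $\exp Z_j\in K_p$ by (b). Replacing $u$ by $\exp(-Z_j)u$ increases $j$ and does not change $y$. After finitely many steps we reach $u=1$, that is, $y=o$.
\end{proof}

\subsection{Equivariant subconvex bounds}

We can now prove the general result.

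\begin{thm}\label{thm:general}
Suppose that $H(\bA)=H(\Q)H(\R)K_0$, that $H(\Q)\bsl H(\bA)$ is compact, and that $\uG$ is quasi-split at a real place $v_0$ of $F$. Let $P$ be as in Section \ref{sec:setting}. Then there is $\delta>0$ such that:
\begin{enumerate}
\item $L^2(\Gamma\bsl G)$ has an orthonormal basis of joint eigenfunctions of $P$ and $\mathcal H$, each of which lies in some $L^2_\sigma(\Gamma\bsl G)$;
\item every $L^2$-normalized joint eigenfunction $\phi\in L^2_\sigma(\Gamma\bsl G)$ with $P\phi=\lambda\phi$ satisfies
\[
\|\phi\|_\infty\ll d_\sigma(1+\mu_\sigma)^{1/4}\,(1+\lambda)^{\frac{\dim G/K-1}{2m}-\delta},
\]
and, if $K$ is a torus,
\[
\|\phi\|_\infty\ll(1+\lambda)^{\frac{\dim G/K-1}{2m}-\delta}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
By \eqref{eq:Csigma} one has $d_\sigma(1+\mu_\sigma)^{1/4}\ll C_\sigma$. Also $1+\lambda\asymp\lambda$ for $\lambda\ne0$, as the spectrum is discrete. The theorem therefore contains \cite[Theorem 7.4]{RW}.
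\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The $T_p$ are self-adjoint and commute with each other, with $P$ and with $R(K)$. Since the eigenspaces of $P$ are finite-dimensional, (1) follows.

For (2), put $C(\phi):=\mu^{d-1}$ if $K$ is a torus, and $C(\phi):=d_\sigma^2\tau\mu^{d-1}$ otherwise. Propositions \ref{prop:general} and \ref{prop:toric}, applied to a single point, give $\|\phi\|_\infty^2\ll C(\phi)$. So we may assume that $\mu$ is large. Let $x$ lie in a fixed compact set that covers $\Gamma\bsl G$, and define $\psi(\beta o):=\phi(\beta^{-1}x)$ for $\beta\in H(\Q)$. Then $\psi(o)=\phi(x)$ and $T_p\psi=t_p\psi$ with $t_p\in\R$.

Let $N:=\mu^\kappa$ for a small constant $\kappa>0$, and $\cP_N:=\{p\in\cP\mid N<p\le2N\}$. By Chebotarev's theorem, $\#\cP_N\gg N/\log N$. Let $\mathcal B\subset\cX$ consist of the points reached from $o$ in at most two $p$-steps, for some $p\in\cP_N$. Consider the set of returns
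\[
\Sigma:=\{\gamma\in H(\Q)\mid\gamma\mathcal B\cap\mathcal B\ne\emptyset,\ \dist(xK,\gamma xK)\le\mu^{-1/4}\}.
\]
Suppose that $y=\beta o$ and $y'=\beta'o$ lie in $\mathcal B$, and that $\beta^{-1}xK$ and $\beta'^{-1}xK$ are within $\mu^{-1/4}$ of each other in $\Gamma\bsl X$. Then some element of $\beta'\Gamma\beta^{-1}$ lies in $\Sigma$, so $y'\in\Sigma y$. The sum over $\Gamma$ in Proposition \ref{prop:toric} has boundedly many nonzero terms. Hence the two propositions give, for every function $c$ supported on $\mathcal B$,
\begin{equation}\label{eq:master}
\Big|\sum_yc(y)\psi(y)\Big|^2\ll C(\phi)\big(\cQ(c,c)+\mu^{-1/4}\|c\|_1^2\big),\qquad
\cQ(c,c'):=\sum_{\gamma\in\Sigma}\sum_y|c(y)\,c'(\gamma y)|.
\end{equation}

\emph{Step 1. The returns fix a common vector $0\ne\xi\in V(F)$.}
Let $G$ act on $V(F_{v_0})$ through its factor $\uG(F_{v_0})$. This factor is quasi-split, so one of the lines $\bigwedge^n\mathfrak u$ is spanned by a real vector $v$. The $K$-fixed vector
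\[
\xi_\infty:=\int_Kkv\otimes kv\,dk\in V(F_{v_0})
\]
is an average of nonzero positive semidefinite tensors, hence nonzero.

Fix an $F$-basis of $V$, and stack the matrices $\gamma-1$, $\gamma\in\Sigma$, into one matrix. Its entries lie in $F$. They are bounded at all infinite places, because $\Sigma$ lies in a fixed compact subset of $G$. They have denominators $\ll N^{O(1)}$, because $\gamma\mathcal B$ meets $\mathcal B$. By the product formula, a nonzero minor of order $\dim V$ would thus be $\gg N^{-O(1)}$ at $v_0$. On the other hand, $(\gamma-1)x\xi_\infty\ll\mu^{-1/4}$ for $\gamma\in\Sigma$, while $x\xi_\infty$ has length $\asymp1$. By Cramer's rule all such minors are $\ll\mu^{-1/4}$ at $v_0$. If $\kappa$ is small they must vanish, and $\xi$ exists.

We use the heights attached to this $\xi$. They satisfy $\hgt_p(\gamma y)=\hgt_p(y)$ for $\gamma\in\Sigma$.

\smallskip
\emph{Step 2. The diagonal terms.}
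The map $\gamma\mapsto\gamma^{-1}o$ has bounded fibres on $\Sigma$, since only boundedly many elements of $\Gamma$ move $xK$ by at most $2$. On its image $\hgt_p=1$. Let $1_o$ be the indicator function of $o$. As $T_p$ is symmetric, preserves positivity and commutes with $H(\Q)$, Lemma \ref{lem:height}(1) gives, for $i,j\le2$,
\begin{equation}\label{eq:diagonal}
\cQ(T_p^i1_o,T_p^j1_o)=\sum_{\gamma\in\Sigma}(T_p^{i+j}1_o)(\gamma^{-1}o)\ll\big(T_p^{i+j}\hgt_p^{-s}\big)(o)\ll1.
\end{equation}

\emph{Step 3. The amplifier.}
We construct a function $c$ on $\mathcal B$ with
\begin{equation}\label{eq:amplifier}
\sum_yc(y)\psi(y)=\phi(x),\qquad\cQ(c,c)\ll N^{-1/2}\log N,\qquad\|c\|_1\ll N^{2b}.
\end{equation}
If $|t_p|\ge N^{1/4}$ for some $p\in\cP_N$, then $c:=t_p^{-1}T_p1_o$ will do, by \eqref{eq:diagonal}.

Assume now that $|t_p|<N^{1/4}$ for all $p\in\cP_N$. Let $\mathcal Z_p$ be the set of neighbours of $o$ given by Lemma \ref{lem:height}(2), and put
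\[
f_p:=\frac{D_p^{1/2}}{\#\mathcal Z_p}\,1_{\mathcal Z_p}\le2\,T_p1_o,\qquad
c_p:=1_o-(T_p-t_p)f_p,\qquad
c:=\frac1{\#\cP_N}\sum_{p\in\cP_N}c_p.
\]
The eigenvalue equation gives $\sum_yc_p(y)\psi(y)=\psi(o)$. Since $(T_pf_p)(o)=1$ and $f_p(o)=0$, the function $c_p$ vanishes at $o$. Hence $|c_p|\le2T_p^21_o+2|t_p|\,T_p1_o$. This yields $\|c_p\|_1\ll N^{2b}$ and, by \eqref{eq:diagonal}, $\cQ(c_p,c_p)\ll N^{1/2}$.

By Lemma \ref{lem:height}(2), $\hgt_p>1$ on the support of $c_p$. For $p'\ne p$, however, $\hgt_p=1$ on the support of $c_{p'}$. As $\Sigma$ preserves $\hgt_p$, we conclude that $\cQ(c_p,c_{p'})=0$. Thus $\cQ(c,c)\ll N^{1/2}/\#\cP_N$, which proves \eqref{eq:amplifier}.

\smallskip
Inserting \eqref{eq:amplifier} into \eqref{eq:master}, we obtain
\[
|\phi(x)|^2\ll C(\phi)\big(N^{-1/2}\log N+\mu^{-1/4}N^{4b}\big)\ll C(\phi)\,\mu^{-\kappa/3}
\]
for sufficiently small $\kappa$. This is (2), with $\delta=\kappa/(6m)$.
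\end{proof}

\begin{ex}
The theorem applies to $\uG=\SL(1,D)$ for a central division algebra $D\ne\Q$ over $\Q$ that splits over $\R$. For an example outside (WS), let $F$ be real quadratic. Take a hermitian form over a CM extension of $F$ which has signature $(j,j+1)$, $j\ge1$, at one real place and is definite at the other, and let $\uG$ be its special unitary group. In both cases $\uG$ is anisotropic, and strong approximation gives $H(\bA)=H(\Q)H(\R)K_0$ for every $K_0$.
\end{ex}

\end{document}
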